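\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\BPFA}{\mathsf{BPFA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PID}{\mathsf{PID}}
\newcommand{\AG}{\mathsf{AG}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\Seal}{\mathsf{Seal}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cI}{{\mathcal I}}
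\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbJ}{{\mathbb J}}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Bounding the continuum without collapsing cardinals]{Generic absoluteness from ground models of $\CH$, the P-ideal dichotomy, and the size of the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic absoluteness principle involving only cardinal-preserving forcing can decide the size of the continuum. The principle is due to Asper\'o and Golshani. It says that a $\Sigma_1$ statement over $\cH(\aleph_2)$ is true if, over each ground model of $\CH$ containing its parameter, some $\omega_1$-linked symmetrically proper poset forces it. We show that this implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$, which refutes their claim that it is consistent with an arbitrarily large continuum. The proof rests on a new coding of reals by sets of intervals of countable ordinals. The same coding shows that the P-ideal dichotomy, already for ideals on $\omega_1$, yields an almost disjoint family of $2^{\aleph_1}$ uncountable subsets of $\omega_1$. Hence the dichotomy implies $2^{\aleph_1}=\aleph_2$ if $\omega_1$ carries an $\aleph_2$-saturated ideal. Finally, over a model of the Bounded Proper Forcing Axiom, every c.c.c.\ forcing that adds a real makes the dichotomy fail.
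\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Strong forcing axioms decide the size of the continuum. Todor\v{c}evi\'c and Veli\v{c}kovi\'c derived $2^{\aleph_0}=\aleph_2$ from the Proper Forcing Axiom, $\PFA$ (see \cite{V}). Moore \cite{M05} derived it from the bounded form of the axiom, $\BPFA$, and Caicedo and Veli\v{c}kovi\'c \cite{CV} later gave another proof. These arguments apply the axiom to posets that collapse $\omega_2$. In the other direction, many consequences of $\PFA$ about objects of size $\aleph_1$ are compatible with $2^{\aleph_0}>\aleph_2$; see \cite{ARS}, \cite{AM}, \cite{AM2}, \cite{DS} and \cite{GN}. Asper\'o and Golshani \cite{AG} suggested that the collapsing of cardinals is what separates the two kinds of result.

When $\CH$ holds, many applications of $\PFA$ to objects of size $\aleph_1$ can be carried out without collapsing anything. A principle designed to capture these applications all at once is introduced in \cite{AG}. Recall that a poset is \emph{$\omega_1$-linked} if it is a union of $\aleph_1$ sets of pairwise compatible conditions. \emph{Symmetric properness} is a strong form of properness, whose definition we review in Section \ref{forcing}. A poset with both properties preserves all cardinals. Let $\AG$ be the following statement.

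\begin{quote}
Let $a\in\cH(\aleph_2)$ and let $\varphi$ be a $\Sigma_0$ formula. Suppose that in each ground model $M$ of $\CH$ with $a\in M$ there is an $\omega_1$-linked symmetrically proper poset, included in $\cH(\aleph_2)^M$, that forces $\cH(\aleph_2)\models\exists y\,\varphi(a,y)$. Then $\cH(\aleph_2)\models\exists y\,\varphi(a,y)$.
\end{quote}

For every $\mu\geq\omega_2$, the principle called $\CH$--$\omega_1$-linked-Symm-$\BPFA(\mu)$ in \cite[Definition 2.4]{AG} includes $\AG$. Theorems 2.5 and 3.1 of \cite{AG} assert that this principle is consistent with the continuum being any prescribed regular $\kappa\geq\aleph_2$. Our first theorem shows that both are false for every $\kappa>\aleph_2$.

\begin{theorem}\label{main}
$\AG$ implies $2^{\aleph_0}\leq\aleph_2$. Consequently, $\CH$--$\omega_1$-linked-Symm-$\BPFA(\omega_2)$ implies $2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\end{theorem}

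To prove this we isolate two $\Pi_2$ statements over $\cH(\aleph_2)$, called $\Code$ and $\Seal$. The first says that every real is coded by an uncountable set of intervals of countable ordinals. The second implies that each function from $\omega_1$ to $\omega_1$ bounds codes for at most $\aleph_1$ reals. Together they give $2^{\aleph_0}\leq\aleph_2$, and each instance of either can be forced over any model of $\CH$ by a poset of the required kind. The role played by ordinals below $\omega_2$ in \cite{M05} and \cite{CV} is played here by functions from $\omega_1$ to $\omega_1$. The point is that a function above all ground model functions can be added without collapsing $\omega_2$.

The coding is of independent interest, because $\Code$ follows from the P-ideal dichotomy, $\PID$, of Abraham and Todor\v{c}evi\'c (\cite{AT}, \cite{T00}). Todor\v{c}evi\'c proved that $\PID$ implies $\mathfrak b\leq\aleph_2$ and asked whether it bounds the continuum (see \cite{T11}). We do not settle that question, but we obtain the bound in the presence of a saturated ideal. Write $\PID(\omega_1)$ for the dichotomy restricted to ideals on $\omega_1$, with no restriction on the number of generators.

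\begin{theorem}\label{thm2}
Assume $\PID(\omega_1)$.
\begin{enumerate}
\item There are $2^{\aleph_1}$ uncountable subsets of $\omega_1$ whose pairwise intersections are countable.
\item If there is an $\aleph_2$-saturated ideal on $\omega_1$, then $2^{\aleph_1}=\aleph_2$.
\end{enumerate}
\end{theorem}

Both conclusions are classical consequences of $\CH$; the second is due to Jech and Prikry \cite{JP}. Baumgartner \cite{B76} showed that the first is not provable in $\ZFC$. Our third theorem limits the ways in which reals can be added to a model of a forcing axiom while keeping the dichotomy.

\begin{theorem}\label{thm3}
Assume $\BPFA$. Then $\PID(\omega_1)$ fails in every c.c.c.\ forcing extension that contains a new real.
\end{theorem}

The closest earlier result is Moore's theorem \cite{M02} that the conjunction of the two open colouring axioms implies $2^{\aleph_0}=\aleph_2$. From it we take the plan of pairing a principle that produces codes with one that limits their number. Moore finds his codes inside a set of reals of size $\aleph_2$, which puts his coding outside the scope of $\AG$. Our colouring of intervals combines a recursion in the style of Todor\v{c}evi\'c's walks \cite{T87} with Moore's colouring from the solution of the L space problem \cite{M06}. Our posets consist of a variant of Jensen's club forcing followed by a c.c.c.\ poset, a familiar pattern from \cite{T83}, \cite{B84} and \cite{DS}. The proof of $\Seal$ borrows the idea of preassigning colours from \cite{ARS}.

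\begin{remark}
Question 0.2 of \cite{AG} asks whether $\PFA$ restricted to posets that preserve cardinals, or have the $\aleph_2$-c.c., is consistent with $2^{\aleph_0}>\aleph_2$. There the restriction is evaluated in the universe itself. Our posets are shown to preserve cardinals only under $\CH$, so we do not answer that question. Nor do we refute the statement of \cite[Theorem 0.1]{AG}, on posets of size $\aleph_1$, although its proof is affected; see Remark \ref{gap}.
\end{remark}

In Section \ref{coding} we introduce $\Code$ and $\Seal$ and show that they bound the continuum. In Section \ref{forcing} we force their instances over models of $\CH$ and prove Theorem \ref{main}. Section \ref{pid} contains the proofs of Theorems \ref{thm2} and \ref{thm3}.

\section{Coding reals by sets of intervals}\label{coding}

By a real we mean a subset of $\omega$, and $\mathcal P(\omega)$ carries its usual compact topology. The \emph{height} of a countable $N\prec\cH(\aleph_2)$ is $\delta_N=N\cap\omega_1$.

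Let $X$ be the set of closed intervals of ordinals $x=[\xi,\eta]$ with $\xi<\eta<\omega_1$. We write $x^-=\xi$ and $x^+=\eta$, and $x<y$ means $x^+<y^-$. For $\beta<\omega_1$, let
\[
X_\beta=\{x\in X: x^+<\beta\}.
\]
This is a countable set. A subset of $X$ is \emph{separated} if its members are pairwise disjoint. A set $Z\sub X$ is \emph{wide} if the section $\{\eta:[\xi,\eta]\in Z\}$ is uncountable for uncountably many $\xi$. Whenever $X$ is covered by countably many sets, one of them is wide.

\begin{definition}
A \emph{coherent colouring} is a sequence $c=\langle c_\beta:\beta<\omega_1\rangle$, where $c_\beta$ is a function on $X_\beta$, such that for all $\alpha<\beta$ there is a finite $F\sub\omega_1$ with $c_\alpha(x)=c_\beta(x)$ for every $x\in X_\alpha$ disjoint from $F$.

A \emph{rich colouring} is a coherent colouring with values in $[\omega_1]^{<\omega}$ that has the following property. For every wide $Z$ there is a limit ordinal $\delta>0$ such that, for all $\gamma<\delta$ and $\sigma\in[\delta]^{<\omega}$, some $x\in Z\cap X_\delta$ satisfies $x^->\gamma$ and $c_\delta(x)=\sigma$.
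\end{definition}

Coherence will be used in the following form. Suppose that each ordinal belongs to only finitely many members of $Y\sub X$, as happens when $Y$ is separated. Then $c_\alpha$ and $c_\beta$ agree on all but finitely many members of $Y\cap X_\alpha\cap X_\beta$.

We need the following theorem of Moore \cite{M06}.

\begin{theorem}\label{moore}
There is a function $o:[\omega_1]^2\to\omega$ such that for all uncountable $A,B\sub\omega_1$ and all $k<\omega$ there are $\alpha\in A$ and $\beta\in B$ with $\alpha<\beta$ and $o(\alpha,\beta)=k$.
\end{theorem}

\begin{lemma}\label{rich}
There is a rich colouring.
\end{lemma}

\begin{proof}
For each countable limit $\delta>0$, fix a cofinal set $C_\delta=\{\delta_0<\delta_1<\dots\}$ and a surjection $\sigma_\delta:\omega\to[\delta]^{<\omega}$. We define $c_\beta$ by recursion. The function $c_0$ is empty, and $c_{\beta+1}$ extends $c_\beta$ by giving every new interval the value $\emptyset$. For limit $\delta$ and $x\in X_\delta$, let
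\[
c_\delta(x)=
\begin{cases}
\sigma_\delta(o(x^+,\delta)) & \text{if } x\cap C_\delta\neq\emptyset,\\
c_{\delta_m}(x) & \text{otherwise, where $m$ is least with $x^+<\delta_m$.}
\end{cases}
\]

We check coherence by induction on the larger of the two indices. The successor step is trivial. Let $\delta$ be a limit, let $\alpha<\delta$, and fix $n$ with $\alpha\leq\delta_n$. For $m\leq n$, the induction hypothesis gives a finite $F_m$ such that $c_\alpha$ and $c_{\delta_m}$ agree on the members of $X_\alpha\cap X_{\delta_m}$ disjoint from $F_m$. Suppose $x\in X_\alpha$ is disjoint from $\{\delta_0,\dots,\delta_n\}\cup\bigcup_{m\leq n}F_m$. Then $x$ misses $C_\delta$, so for some $m\leq n$ we have $c_\delta(x)=c_{\delta_m}(x)=c_\alpha(x)$.

Now let $Z$ be wide, let $N\prec\cH(\aleph_2)$ be countable with $Z,o\in N$, and put $\delta=\delta_N$. Let $\gamma<\delta$ and $\sigma=\sigma_\delta(k)$ be given. By elementarity there is $\xi$ with $\gamma<\xi<\delta$ at which the section of $Z$ is uncountable. Fix $m$ with $\xi<\delta_m$, and let
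\[
A=\{\eta\geq\delta_m:[\xi,\eta]\in Z\},\qquad
B=\{\beta<\omega_1: o(\eta,\beta)\neq k\text{ for all }\eta\in A\cap\beta\}.
\]
Both sets belong to $N$. Since $A$ is uncountable, Theorem \ref{moore} shows that $B$ is countable, and so $\delta\notin B$. Take $\eta\in A\cap\delta$ with $o(\eta,\delta)=k$. The interval $[\xi,\eta]$ contains $\delta_m$, and therefore $c_\delta([\xi,\eta])=\sigma$.
\end{proof}

\begin{remark}\label{absolute}
A rich colouring is rich in every inner model that contains it and computes $\omega_1$ correctly, since a set which is wide in such a model is really wide.

For Theorem \ref{thm3} and Corollary \ref{rigid} we also need a colouring that stays rich in outer models. Moore's function, denoted $\mathrm{osc}^*$ in \cite{M06}, is computed from a ladder system by an absolute recursion, and his proof applies to any ladder system. Hence the colouring built from it above is rich in every outer model with the same $\omega_1$.
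\end{remark}

We can now state our two principles.

\begin{definition}
Let $c$ be a rich colouring. A \emph{code} for a real $a$ is an uncountable separated $Y\sub X$ such that for all $\beta<\omega_1$ and $n<\omega$,
\[
c_\beta(x)\cap n=a\cap n\quad\text{for all but finitely many }x\in Y\cap X_\beta.
\]
$\Code$ is the statement that, with respect to any rich colouring, every real has a code.
\end{definition}

\begin{definition}
A \emph{coherent sequence} is a sequence $e=\langle e_\beta:\beta<\omega_1\rangle$ of functions $e_\beta:\beta\to\mathcal P(\omega)$, any two of which agree on all but finitely many points of their common domain.

A \emph{seal} for $e$ consists of a club $D\sub\omega_1$, a function $h:D\to\omega$, and finite sets of reals $K(\xi)$, for $\xi\in D$, with the following property. For all $\beta<\omega_1$ and $k,n<\omega$, and for all but finitely many $\xi\in D\cap\beta$ with $h(\xi)=k$, there is $b\in K(\xi)$ such that $e_\beta(\xi)\cap n=b\cap n$.

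$\Seal$ is the statement that every coherent sequence has a seal.
\end{definition}

We say that $e$ \emph{converges to $a$ on} $S\sub\omega_1$ if for all $\beta$ and $n$ we have $e_\beta(\xi)\cap n=a\cap n$ for all but finitely many $\xi\in S\cap\beta$.

\begin{lemma}\label{seal}
Suppose $(D,h,K)$ is a seal for $e$, and $e$ converges to $a$ on a stationary set $S$. Then $a\in K(\xi)$ for some $\xi\in D$.
\end{lemma}

\begin{proof}
Choose $k$ such that $H=S\cap h^{-1}\{k\}$ is uncountable. Let $H_n$ be the set of $\xi\in H$ such that no member of $K(\xi)$ agrees with $a$ below $n$. The hypotheses imply that $H_n\cap\beta$ is finite for every $\beta<\omega_1$, so $H_n$ is finite. Take $\xi\in H\setminus\bigcup_nH_n$. Then $a$ is in the closure of the finite set $K(\xi)$, so it belongs to $K(\xi)$.
\end{proof}

Fix a rich colouring $c$. A function $z:\omega_1\to\omega_1$ \emph{catches} a real $a$ if $a$ has a code $Y$ such that, for stationarily many $\xi$, some member of $Y$ is included in $[\xi,z(\xi))$.

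\begin{lemma}\label{catch}
$\Seal$ implies that each $z:\omega_1\to\omega_1$ catches at most $\aleph_1$ reals.
\end{lemma}

\begin{proof}
Increasing $z$, we may assume that $z(\xi)>\xi+1$ for all $\xi$. Let $C$ be the club of limit ordinals closed under $z$. For $\xi\in C$, list the members of $X$ included in $[\xi,z(\xi))$ as $x_{\xi,j}$, for $j<\omega$, allowing repetitions. For fixed $j$, the intervals $x_{\xi,j}$ with $\xi\in C$ are pairwise disjoint.

Write $\beta^*=\min(C\setminus\beta)$. If $\xi\in C\cap\beta$, then $x_{\xi,j}\in X_{\beta^*}$, so we may define
\[
e^j_\beta(\xi)=c_{\beta^*}(x_{\xi,j})\cap\omega.
\]
For $\xi\in\beta\setminus C$, let $e^j_\beta(\xi)=\emptyset$. By the coherence of $c$, each $e^j$ is a coherent sequence. Let $(D^j,h^j,K^j)$ be a seal for it.

Suppose $z$ catches $a$, as witnessed by $Y$. Then for some $j$ the set $S=\{\xi\in C:x_{\xi,j}\in Y\}$ is stationary. Since $Y$ is a code for $a$, the sequence $e^j$ converges to $a$ on $S$. By Lemma \ref{seal}, $a$ belongs to $\bigcup\{K^j(\xi):j<\omega,\ \xi\in D^j\}$, a set of size at most $\aleph_1$.
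\end{proof}

\begin{theorem}\label{bound}
$\Code$ and $\Seal$ together imply $2^{\aleph_0}\leq\aleph_2$.
\end{theorem}

\begin{proof}
For each real $a$ choose a code $Y_a$. The left endpoints of its members are unbounded in $\omega_1$. So there is $z_a:\omega_1\to\omega_1$ such that $[\xi,z_a(\xi))$ includes a member of $Y_a$ for every $\xi$. Any function that is at least $z_a$ on a stationary set catches $a$. Hence, for any two reals $a$ and $b$, either $z_b$ catches $a$ or $z_a$ catches $b$.

Suppose $2^{\aleph_0}>\aleph_2$, and let $B$ be a set of $\aleph_2$ reals. By Lemma \ref{catch}, there is a real $a$ that is not caught by $z_b$ for any $b\in B$. Then $z_a$ catches every member of $B$, contradicting the same lemma.
\end{proof}

\section{Adding codes and seals to a model of $\CH$}\label{forcing}

We begin by recalling the relevant definitions from \cite{AM} and \cite{AG}, in the only case that we need. Let $\Phi\sub\cH(\aleph_2)$. A finite set $\cN$ of countable elementary submodels of $(\cH(\aleph_2);\in,\Phi)$ is a \emph{$\Phi$-symmetric system} if the following hold for all $N,N'\in\cN$.
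\begin{enumerate}
\item If $\delta_N=\delta_{N'}$, there is an isomorphism $\Psi_{N,N'}$ from $(N;\in,\Phi\cap N)$ to $(N';\in,\Phi\cap N')$. It fixes $N\cap N'$ pointwise and maps $\cN\cap N$ into $\cN$.
\item If $\delta_N<\delta_{N'}$, then $N$ is an element of some member of $\cN$ of height $\delta_{N'}$.
\end{enumerate}
If $N\in\cN$, then $\cN\cap N$ is again a symmetric system. To see (2), let $M_0,M_1\in\cN\cap N$ with $\delta_{M_0}<\delta_{M_1}$. Choose $M_0\in M_1'\in N'$ in $\cN$ with $\delta_{M_1'}=\delta_{M_1}$ and $\delta_{N'}=\delta_N$. Then $M_0\in\Psi_{N',N}(M_1')\in\cN\cap N$.

Let $\bbP\sub\cH(\aleph_2)$ be a poset and let $p^*\in\bbP$. The condition $p^*$ is \emph{$(N,\bbP)$-generic} if $A\cap N$ is predense below $p^*$ for every maximal antichain $A\in N$. It is \emph{$\cN$-symmetric} if, whenever $N,N'\in\cN$ have the same height and $q\in\bbP\cap N$, every common extension of $p^*$ and $q$ extends $\Psi_{N,N'}(q)$.

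Suppose $\CH$ holds and $|\bbP|=2^{\aleph_1}$. Then $\bbP$ is \emph{symmetrically proper} if there is $\Phi$ with the following property. Whenever $\cN$ is a $\Phi$-symmetric system and $p\in\bbP$ belongs to a member of $\cN$ of least height, $p$ has an $\cN$-symmetric extension that is $(N,\bbP)$-generic for all $N\in\cN$.

Codes and seals will be added by the same construction.

\begin{definition}
A \emph{score} is a coherent colouring $r$ with values in $\omega+1$. A set $Z\sub X$ is \emph{poor} for $r$ if there is $n<\omega$ such that none of the sets
\[
\{x\in Z\cap X_\beta:r_\beta(x)\geq n\}\qquad(\beta<\omega_1)
\]
has an infinite separated subset.

The score $r$ is \emph{admissible} if there is $\pi\in\cH(\aleph_2)$ with the following property. Given finitely many countable elementary submodels of $\cH(\aleph_2)$ of the same height $\delta$, each containing $r$ and $\pi$, there is $x\in X$ with $x^-=\delta$ that lies in no poor set belonging to any of them.
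\end{definition}

\begin{proposition}\label{poset}
Assume $\CH$ and let $r$ be an admissible score. There is a proper poset $\bbP\sub\cH(\aleph_2)$, which is $\omega_1$-linked and symmetrically proper, adding a separated $Y\sub X$ and a function $h:Y\to\omega$ such that:
\begin{enumerate}
\item $\{x^-:x\in Y\}$ is a club of $\omega_1$;
\item for all $\beta<\omega_1$ and $k,n<\omega$, only finitely many $x\in Y\cap X_\beta$ satisfy $h(x)=k$ and $r_\beta(x)<n$.
\end{enumerate}
\end{proposition}

\subsection{Proving Proposition \ref{poset}}

Assume $\CH$, and fix $r$ together with a parameter $\pi$ witnessing its admissibility. In this subsection a \emph{model} is a countable elementary submodel of $\cH(\aleph_2)$ containing $r$ and $\pi$.

Call $R\sub X$ a \emph{reservoir} if there are a club $C$ and poor sets $Z_\zeta$, for $\zeta<\omega_1$, such that
\[
R\supseteq\{x\in X:x^-\in C\text{ and }x\notin Z_\zeta\text{ for all }\zeta<x^-\}.
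\]
The complement of a poor set is a reservoir, and so is $\{x:x^-\in C\}$ for every club $C$. A subset of $X$ is \emph{positive} if it meets every reservoir.

\begin{lemma}\label{res}
\begin{enumerate}
\item If $R_\zeta$ is a reservoir for each $\zeta<\omega_1$, then so is $\{x:x\in R_\zeta\text{ for all }\zeta<x^-\}$. Countable intersections of reservoirs are reservoirs.
\item Given finitely many models of height $\delta$, there is $x$ with $x^-=\delta$ that lies in every reservoir belonging to one of them.
\item If $N$ is a model, $Z\in N$ is positive and $n<\omega$, then there is $x\in Z\cap N$ with $r_{\delta_N}(x)\geq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C_\zeta$ and $\langle Z_{\zeta,\zeta'}:\zeta'<\omega_1\rangle$ witness that $R_\zeta$ is a reservoir. Reindex the sets $Z_{\zeta,\zeta'}$ by a bijection from $\omega_1\times\omega_1$ to $\omega_1$. For the club, take the infinite closure points of this bijection that lie in the diagonal intersection of the $C_\zeta$. These data witness the first assertion, and they also witness that $\bigcap_{\zeta<\omega}R_\zeta$ is a reservoir.

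(2) Take $x$ as in the definition of admissibility. If a reservoir belongs to one of the models, then that model contains witnesses $C$ and $\langle Z_\zeta:\zeta<\omega_1\rangle$ for it. So $\delta\in C$, and $x\notin Z_\zeta$ for all $\zeta<\delta$.

(3) The set $Z$ is not poor. By elementarity there are $\beta<\delta_N$ and an infinite separated $I\sub Z\cap X_\beta$ on which $r_\beta\geq n$. We have $I\sub N$, and by coherence all but finitely many members of $I$ are as required.
\end{proof}

A \emph{stem} is a countable separated $s\sub X$ such that $\{x^-:x\in s\}$ is closed in $\omega_1$. A stem $s'$ \emph{end-extends} $s$ if $s\sub s'$ and $x<y$ for all $x\in s$ and $y\in s'\setminus s$. Let $\bbJ$ be the set of pairs $(s,R)$ in which $s$ is a stem and $R$ is a reservoir. We let $(s',R')\leq(s,R)$ if $s'$ end-extends $s$, $R'\sub R$ and $s'\setminus s\sub R$.

By Lemma \ref{res}(2), every reservoir has members with arbitrarily large left endpoints. So stems can be extended past any countable ordinal. Next, suppose that $N$ is a model and $\langle(s_i,R_i):i<\omega\rangle$ is a decreasing sequence of conditions from $N$ whose stems are unbounded in $\delta_N$. If $x$ is given by Lemma \ref{res}(2) for $N$, then
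\[
\Bigl(\bigcup_is_i\cup\{x\},\ \bigcap_iR_i\Bigr)
\]
is a lower bound of the sequence. Thus $\bbJ$ is proper and adds no countable sequences of ground model sets. For a generic $G\sub\bbJ$, let $Y_G$ be the union of the stems in $G$. It is separated, and its left endpoints form a club.

The next lemma is the purpose of the reservoirs.

\begin{lemma}\label{key}
The following holds in $V[G]$. Let $\mathcal B$ be an uncountable family of pairwise disjoint finite subsets of $Y_G$, and let $n<\omega$. Then there is $\beta<\omega_1$ such that infinitely many $b\in\mathcal B$ are included in $\{x\in X_\beta:r_\beta(x)\geq n\}$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot{\mathcal B}$ is such a family. We may assume that $p$ forces all its members to have size $m$, for some fixed $m\geq1$. Let $N^*$ be a countable elementary submodel of a large enough $\cH(\theta)$ containing $r,\pi,\bbJ,p$ and $\dot{\mathcal B}$. Put $N=N^*\cap\cH(\aleph_2)$ and $\delta=\delta_N$.

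\begin{claim}
For every $(s,R)\leq p$ in $N$ there are $(s',R')\leq(s,R)$ in $N$ and $b\sub s'\setminus s$ such that $(s',R')$ forces $b\in\dot{\mathcal B}$, and $r_\delta(x)\geq n$ for all $x\in b$.
\end{claim}

\begin{proof}
Let $T_m$ be the set of sequences $x_0<\dots<x_{m-1}$ for which some $(s',R')\leq(s,R)$ has $\{x_0,\dots,x_{m-1}\}\sub s'\setminus s$ and forces this set to be in $\dot{\mathcal B}$. By downward recursion on $i<m$, let
\[
T_i=\bigl\{t\in X^i:\{x:t^\frown x\in T_{i+1}\}\text{ is positive}\bigr\}.
\]
These sets belong to $N$. We show that the empty sequence is in $T_0$.

Suppose not. For $i<m$ and $t\in X^i\setminus T_i$, choose a reservoir $R_t$ such that $t^\frown x\notin T_{i+1}$ for all $x\in R_t$. For $\zeta<\omega_1$, let $S_\zeta$ be the intersection of the countably many $R_t$ for which all entries of $t$ are in $X_{\zeta+1}$. By Lemma \ref{res}(1),
\[
S=\{x\in R:x^->0\text{ and }x\in S_\zeta\text{ for all }\zeta<x^-\}
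\]
is a reservoir. If $x_0<\dots<x_{m-1}$ are in $S$, then induction on $i\leq m$ gives $(x_0,\dots,x_{i-1})\notin T_i$. On the other hand, $s$ is countable, so $(s,S)$ forces that some member of $\dot{\mathcal B}$ is disjoint from $s$. Some extension of $(s,S)$ decides such a member and includes it in its stem. This member is then a subset of $S$ whose increasing enumeration is in $T_m$, a contradiction.

Starting from the empty sequence, we now apply Lemma \ref{res}(3) $m$ times. This produces $(x_0,\dots,x_{m-1})\in T_m\cap N$ with $r_\delta(x_i)\geq n$ for all $i$. By elementarity, its membership in $T_m$ is witnessed by a condition in $N$.
\end{proof}

Build a decreasing sequence of conditions from $N$ below $p$, applying the claim infinitely often and making the stems unbounded in $\delta$. The sequence has a lower bound, which forces the conclusion with $\beta=\delta$.
\end{proof}

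A \emph{labelling} is a triple $w=(h,F,n)$, where $n<\omega$, $h$ is a finite partial function from $X$ to $n$, and $F\sub\omega_1$ is finite. We let $(h',F',n')\leq(h,F,n)$ if $h\sub h'$, $F\sub F'$, $n\leq n'$, and
\[
r_\beta(x)\geq n\quad\text{whenever }\beta\in F,\ x\in X_\beta\cap\dom(h')\setminus\dom(h)\text{ and }h'(x)<n.
\]
This is a partial order. In $V[G]$, let $\bbQ$ consist of the labellings with $\dom(h)\sub Y_G$.

\begin{lemma}\label{ccc}
$\bbQ$ has the c.c.c.\ in $V[G]$.
\end{lemma}

\begin{proof}
Let $w_\nu=(h_\nu,F_\nu,n_\nu)\in\bbQ$ for $\nu<\omega_1$. We may assume that $n_\nu=n$ for all $\nu$, that the $F_\nu$ form a $\Delta$-system with root $F$, and that the sets $\dom(h_\nu)$ form a $\Delta$-system on whose root the $h_\nu$ agree. Let $b_\nu$ be the part of $\dom(h_\nu)$ outside the root. Thinning out again, we may assume that every interval in every $b_\nu$ lies above $F$. We may also assume that for $\mu<\nu$, the ordinals in $F_\nu\setminus F$ and the intervals in $b_\nu$ lie above $F_\mu$ and above all intervals in $\dom(h_\mu)$.

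For $\mu<\nu$, the labelling $(h_\mu\cup h_\nu,F_\mu\cup F_\nu,n)$ then extends $w_\mu$. It also extends $w_\nu$ provided that
\begin{equation}\tag{$*$}
r_{\alpha}(x)\geq n\quad\text{for all }\alpha\in F_\nu\setminus F\text{ and }x\in b_\mu.
\end{equation}
So we are done if some $b_\mu$ is empty. Otherwise, Lemma \ref{key} gives $\beta$ and a countably infinite $A\sub\omega_1$ such that $b_\mu\sub X_\beta$ and $r_\beta\geq n$ on $b_\mu$ for all $\mu\in A$. Take $\nu$ above $A$. The set $\bigcup_{\mu\in A}b_\mu$ is separated, and it is included in $X_\alpha$ for each of the finitely many $\alpha\in F_\nu\setminus F$. By coherence, $(*)$ holds for all but finitely many $\mu\in A$.
\end{proof}

Let $\bbP$ be the set of triples $(s,R,w)$ such that $(s,R)\in\bbJ$ and $w=(h,F,n)$ is a labelling with $\dom(h)\sub s$. We let $(s',R',w')\leq(s,R,w)$ if $(s',R')\leq(s,R)$ and $w'\leq w$. Then $\bbP\sub\cH(\aleph_2)$, and $\bbP$ embeds densely into $\bbJ\ast\dot\bbQ$, so it is proper. It has size $2^{\aleph_1}$, since there are that many reservoirs. Conditions with the same $s$ and $w$ are compatible, so $\bbP$ is $\omega_1$-linked by $\CH$.

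If $x\in s$ is unlabelled in $w=(h,F,n)$, then $(h\cup\{(x,n)\},F,n+1)\leq w$. Hence the generic labelling is a function defined on all of $Y_G$. Given $\beta$, $k$ and $m$, it is dense to have $\beta\in F$ and $n>k,m$. Such a condition forces that $r_\beta(x)\geq m$ for every $x\in X_\beta\setminus\dom(h)$ which receives the label $k$. This gives (1) and (2) of Proposition \ref{poset}.

It remains to prove symmetric properness. The argument is modelled on the one given in \cite{AG} for the Measuring forcing. Let $\Phi=\{(r,\pi)\}$. Every member of a $\Phi$-symmetric system is a model, and the isomorphisms of the system fix $r$. The posets $\bbJ$ and $\bbP$ are definable over $\cH(\aleph_2)$ from $r$. If $N$ and $N'$ are members of the system of height $\delta$, then $\Psi=\Psi_{N,N'}$ fixes all intervals, stems and labellings in $N$. It maps each reservoir $R\in N$ to a reservoir, and
\begin{equation}\tag{$**$}
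\Psi(R)\cap X_\delta=R\cap X_\delta.
\end{equation}

Say that a stem $s$ is \emph{complete for} a model $N$ if:
\begin{enumerate}
\item[(i)] every $x\in s$ with $x^-\geq\delta_N$ lies in all reservoirs belonging to $N$;
\item[(ii)] $\{x\in s:x^-<\delta_N\}$ is the union of the stems of a decreasing $\omega$-sequence in $\bbJ\cap N$ that meets every dense subset of $\bbJ\cap N$ definable over $(N;\in)$ from parameters.
\end{enumerate}
In this case the set in (ii) is included in $X_{\delta_N}$ and is unbounded in $\delta_N$.

\begin{lemma}\label{complete}
Let $\cN$ be a $\Phi$-symmetric system, let $M\in\cN$ have least height, and let $(s,R)\in\bbJ\cap M$. There is a stem $s^*$ end-extending $s$, with $s^*\setminus s\sub R$, that is complete for every member of $\cN$.
\end{lemma}

\begin{proof}
We use induction on the number of heights in $\cN$. Let $\delta$ be the largest height, and fix $N\in\cN$ of height $\delta$ such that $M=N$ or $M\in N$.

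If $M=N$, put $p_0=(s,R)$. Otherwise, $\cN\cap N$ is a symmetric system with fewer heights, and it is an element of $N$. By the induction hypothesis and elementarity, there is a stem $t\in N$ satisfying the conclusion for $\cN\cap N$. Let $R_0\in N$ be the intersection of all reservoirs belonging to members of $\cN\cap N$, and put $p_0=(t,R_0)$. In either case $p_0\leq(s,R)$.

Choose a sequence for $N$ as in (ii), starting with $p_0$, and let $u$ be the union of its stems. Apply Lemma \ref{res}(2) to the members of $\cN$ of height $\delta$ to get $x$, and let $s^*=u\cup\{x\}$. This is a stem end-extending $s$, with $s^*\setminus s\sub R$, and it is complete for $N$. If $M\neq N$, it is also complete for every member of $\cN\cap N$, since it end-extends $t$ and $s^*\setminus t\sub R_0$.

Now let $M'\in\cN$ be arbitrary. Fix $N'\in\cN$ of height $\delta$ with $M'=N'$ or $M'\in N'$. Then $M'$ is the image under $\Psi_{N,N'}$ of some $M''\in\{N\}\cup(\cN\cap N)$. This isomorphism carries a sequence witnessing (ii) for $M''$ to one witnessing (ii) for $M'$. By $(**)$, the members of $u$ satisfy (i) for $M'$ because they do so for $M''$. Finally, $x$ satisfies (i) for $M'$ because $M'\sub N'$.
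\end{proof}

\begin{lemma}\label{symm}
$\bbP$ is symmetrically proper.
\end{lemma}

\begin{proof}
Let $\cN$ be a $\Phi$-symmetric system, and let $p=(s,R,w)$ belong to one of its members of least height. Take $s^*$ from Lemma \ref{complete}, and let $R^*$ be the intersection of all reservoirs in $\bigcup\cN$. Then $p^*=(s^*,R^*,w)$ extends $p$. If $(s',R',w')\leq p^*$, then $s'$ is also complete for every member of $\cN$.

To see that $p^*$ is $\cN$-symmetric, let $N,N'\in\cN$ have height $\delta$ and let $\Psi=\Psi_{N,N'}$. Suppose $(s',R',w')$ extends both $p^*$ and some $q=(t,S,v)\in N$. We have $\Psi(q)=(t,\Psi(S),v)$ and $R'\sub R^*\sub\Psi(S)$. So it suffices to check that each $x\in s'\setminus t$ is in $\Psi(S)$. If $x^-\geq\delta$, this follows from (i) for $N'$. If $x^-<\delta$, then $x\in S\cap X_\delta$, and it follows from $(**)$.

For genericity, let $N\in\cN$ and let $A\in N$ be a maximal antichain of $\bbP$. Let $E$ be the set of $q\in\bbJ$ for which there is a countable $A_0\sub A$ such that every condition of $\bbP$ whose $\bbJ$-part extends $q$ is compatible with a member of $A_0$.

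The set $E$ is dense. Indeed, for a generic $G\sub\bbJ$, let $A_G$ be the set of members of $A$ whose $\bbJ$-part is in $G$. Distinct members of $A_G$ have labellings that are incompatible in $\bbQ$. By Lemma \ref{ccc}, $A_G$ is countable, and hence it belongs to $V$. Any condition deciding $A_G$ is in $E$, with the decided value as witness.

Since $E$ is definable over $\cH(\aleph_2)$ from $A$ and $r$, the sequence witnessing (ii) for $N$ contains some $q\in E$. By (i), (ii) and the choice of $R^*$, we have $(s^*,R^*)\leq q$. A witness $A_0$ for $q$ can be chosen in $N$, and then $A_0\sub N$. Thus $A\cap N$ is predense below $p^*$.
\end{proof}

This completes the proof of Proposition \ref{poset}.

\subsection{Proving Theorem \ref{main}}

We apply the proposition to two scores.

\begin{lemma}\label{addcode}
Assume $\CH$. For every rich colouring $c$ and every real $a$, there is a proper, $\omega_1$-linked and symmetrically proper $\bbP\sub\cH(\aleph_2)$ adding a code for $a$.
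\end{lemma}

\begin{proof}
Let
\[
r_\beta(x)=\sup\{n<\omega:c_\beta(x)\cap n=a\cap n\}.
\]
This is a score. Suppose $Z$ is wide, and let $\delta$ be given by richness. For each $n$ we can choose $x_0<x_1<\dots$ in $Z\cap X_\delta$ with $c_\delta(x_i)=a\cap n$ for all $i$. Hence no wide set is poor.

Let $N\prec\cH(\aleph_2)$ be countable and let $Z\in N$ be poor. The set of $\xi$ at which $Z$ has an uncountable section is a countable element of $N$, so the section at $\delta_N$ is countable. Given finitely many such $N$ of height $\delta$, it follows that $[\delta,\eta]$ avoids all their poor sets for every large enough $\eta$. So $r$ is admissible.

Let $Y$ and $h$ be added as in Proposition \ref{poset}. For some $k$ the set $h^{-1}\{k\}$ is uncountable, and this set is a code for $a$.
\end{proof}

In the next proof, different models of the same height may call for different reals. This is why a seal assigns a finite set of reals to each point, instead of a single real.

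\begin{lemma}\label{addseal}
Assume $\CH$. For every coherent sequence $e$, there is a proper, $\omega_1$-linked and symmetrically proper $\bbP\sub\cH(\aleph_2)$ adding a seal for $e$.
\end{lemma}

\begin{proof}
Using $\CH$, let $\vec K=\langle K_\eta:\eta<\omega_1\rangle$ list the nonempty finite sets of reals, each of them uncountably often. Let
\[
r_\beta([\xi,\eta])=\sup\{n<\omega:e_\beta(\xi)\cap n=b\cap n\text{ for some }b\in K_\eta\}.
\]
This is a score: for $\alpha<\beta$, coherence is witnessed by the finite set on which $e_\alpha$ and $e_\beta$ differ. We show that it is admissible, with parameter $\pi=(e,\vec K)$.

Let $N\prec\cH(\aleph_2)$ be countable, of height $\delta$, with $r,\pi\in N$. Let $\mathcal U$ be the family of subsets of $\omega_1$ that belong to $N$ and contain $\delta$. This family is closed under finite intersections, and each of its members is unbounded in $\delta$. By compactness there is a real $a_N$ that lies in the closure of $\{e_\delta(\xi):\xi\in A\cap\delta\}$ for every $A\in\mathcal U$. If $A\in\mathcal U$ and $\gamma<\delta$, then $A\setminus\gamma\in\mathcal U$. Therefore, for all $A\in\mathcal U$ and $n<\omega$,
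\begin{equation}\tag{$\dagger$}
e_\delta(\xi)\cap n=a_N\cap n\quad\text{for infinitely many }\xi\in A\cap\delta.
\end{equation}

\begin{claim}
If $a_N\in K_\eta$ and $[\delta,\eta]\in Z\in N$, then $Z$ is not poor.
\end{claim}

\begin{proof}
Fix $n<\omega$. Let $A'$ be the set of $\xi$ for which there is $\eta'$ such that $[\xi,\eta']\in Z$ and some member of $K_{\eta'}$ agrees with $a_N$ below $n$. For $\xi\in A'$, let $f(\xi)$ be the least such $\eta'$. Since $a_N\cap n\in N$, both $A'$ and $f$ belong to $N$. Also, $\delta\in A'$. It follows that
\[
A=\{\xi\in A':f(\xi')<\xi\text{ for all }\xi'\in A'\cap\xi\}
\]
is in $\mathcal U$. The intervals $[\xi,f(\xi)]$ with $\xi\in A\cap\delta$ form a separated subset of $Z\cap X_\delta$. By $(\dagger)$, $r_\delta\geq n$ on infinitely many of them. As $n$ was arbitrary, $Z$ is not poor.
\end{proof}

Given finitely many such models $N_0,\dots,N_m$ of height $\delta$, choose $\eta>\delta$ with $K_\eta=\{a_{N_0},\dots,a_{N_m}\}$. By the claim, $[\delta,\eta]$ lies in no poor set belonging to any $N_i$. So $r$ is admissible.

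Let $Y$ and $h$ be added as in Proposition \ref{poset}, and let $D$ be the club of left endpoints of members of $Y$. For $[\xi,\eta]\in Y$, put $K(\xi)=K_\eta$ and $h'(\xi)=h([\xi,\eta])$. For each $\beta$, at most one $[\xi,\eta]\in Y$ has $\xi<\beta\leq\eta$. Hence clause (2) of the proposition shows that $(D,h',K)$ is a seal for $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\AG$. Let $c$ be a rich colouring, $a$ a real and $e$ a coherent sequence. Form a parameter in $\cH(\aleph_2)$ consisting of these objects, the sets $\omega_1$, $[\omega_1]^{<\omega}$ and $[X]^{<\omega}$, and a sequence of surjections from $\omega$ onto the nonzero countable ordinals. The assertions ``$y$ is a code for $a$'' and ``$y$ is a seal for $e$'' are $\Sigma_0$ in this parameter. Here uncountability is expressed as unboundedness in $\omega_1$, and each $K(\xi)$ is presented by a finite sequence.

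Let $M$ be any ground model of $\CH$ containing the parameter. Then $\omega_1^M=\omega_1$, and $c$ is rich in $M$ by Remark \ref{absolute}. Lemmas \ref{addcode} and \ref{addseal}, applied in $M$, verify the hypothesis of $\AG$ for both assertions. So $a$ has a code and $e$ has a seal. Thus $\Code$ and $\Seal$ hold, and Theorem \ref{bound} gives $2^{\aleph_0}\leq\aleph_2$.

The principle $\CH$--$\omega_1$-linked-Symm-$\BPFA(\omega_2)$ also implies $\MA_{\aleph_1}$, by \cite[Proposition 2.12]{AG}, whose short proof is independent of the iteration in that paper. Since $\MA_{\aleph_1}$ gives $\aleph_1<2^{\aleph_0}=2^{\aleph_1}$, the second assertion follows.
\end{proof}

Our posets exist in every inner model of $\CH$ that contains the parameter. The bound $2^{\aleph_0}\leq\aleph_2$ therefore also follows from the two variants of the principle proposed in \cite{AG}, the one for $\aleph_2$-c.c.\ posets and the ``$++$'' version.

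\begin{remark}\label{gap}
One can see directly where the iteration in the arXiv version of \cite{AG} goes wrong. An iterand is accepted there if it is proper in the extension generated by a small set of earlier coordinates. Suppose the ground model has a Suslin tree $T$. Both $T$ and the finite-condition poset specializing $T$ are c.c.c.\ posets of size $\aleph_1$ whose names involve no coordinates, so both are accepted. But no extension preserving $\omega_1$ contains generic filters for both. This applies equally to the construction for \cite[Theorem 0.1]{AG}.

The related principle in \cite{G} requires properness relative to the whole iteration, and our argument does not apply to it.
\end{remark}

\section{The P-ideal dichotomy and the size of the continuum}\label{pid}

Let $\cI$ be an ideal of countable subsets of a set $S$ that contains all finite subsets of $S$. It is a \emph{P-ideal} if any countably many of its members are all included, modulo finite sets, in a single member. $\PID(\omega_1)$ says that if $|S|=\aleph_1$ and $\cI$ is a P-ideal on $S$, then one of the following holds.
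\begin{enumerate}
\item There is an uncountable $Y\sub S$ all of whose countable subsets are in $\cI$.
\item $S$ is a union of countably many sets, none of which has an infinite subset in $\cI$.
\end{enumerate}

Fix a rich colouring $c$. For $A\sub\omega_1$ and $\beta,\gamma,\zeta<\omega_1$, let
\[
P_\gamma=\{x\in X:\gamma\in x\},\qquad
W^A_{\beta,\zeta}=\{x\in X_\beta:\zeta<x^-\text{ and }\zeta\in c_\beta(x)\mathbin{\triangle}A\}.
\]
Let $\cI_A$ be the ideal of countable subsets of $X$ that have finite intersection with every $P_\gamma$ and every $W^A_{\beta,\zeta}$.

\begin{lemma}\label{ideal}
$\cI_A$ is a P-ideal, and every wide set has an infinite subset in $\cI_A$.
\end{lemma}

\begin{proof}
We first observe that a set $I\sub X_\delta$ is in $\cI_A$ as soon as it has finite intersection with $P_\gamma$ and $W^A_{\delta,\zeta}$ for all $\gamma,\zeta<\delta$. Indeed, the conditions with $\gamma\geq\delta$ or $\zeta\geq\delta$ are vacuous. Moreover, each ordinal lies in only finitely many members of $I$. So for any $\beta$, the functions $c_\beta$ and $c_\delta$ agree on all but finitely many members of $I\cap X_\beta$.

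Given $I_k\in\cI_A$ for $k<\omega$, fix $\delta$ with $\bigcup_kI_k\sub X_\delta$. List the countably many sets in the observation as $E_j$, for $j<\omega$. Then $\bigcup_k\bigl(I_k\setminus\bigcup_{j\leq k}E_j\bigr)$ belongs to $\cI_A$ and includes every $I_k$ modulo a finite set.

Now let $Z$ be wide, let $\delta$ be given by richness, and write $\delta=\{\zeta_j:j<\omega\}$. Choose $x_0<x_1<\dots$ in $Z\cap X_\delta$ with $c_\delta(x_i)=A\cap\{\zeta_j:j\leq i\}$. Then $x_i\notin W^A_{\delta,\zeta_j}$ whenever $i\geq j$. By the observation, $\{x_i:i<\omega\}\in\cI_A$.
\end{proof}

\begin{corollary}\label{pidcode}
Assume $\PID(\omega_1)$. For every $A\sub\omega_1$ there is an uncountable separated $Y_A\sub X$ that has finite intersection with every $W^A_{\beta,\zeta}$. In particular, $\Code$ holds.
\end{corollary}

\begin{proof}
By Lemma \ref{ideal}, the second alternative of the dichotomy fails for $\cI_A$. Let $Y$ be given by the first. It has finite intersection with every $P_\gamma$ and every $W^A_{\beta,\zeta}$. In particular, each member of $Y$ meets only countably many others, so $Y$ has an uncountable separated subset $Y_A$. For each $n<\omega$, only finitely many $x\in Y_A$ have $x^-<n$. Hence, if $A\sub\omega$, then $Y_A$ is a code for $A$.
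\end{proof}

In Theorem \ref{thm2}, an $\aleph_2$-saturated ideal means a proper $\sigma$-complete ideal $\mathcal J$ on $\omega_1$ that contains all singletons and is such that $\mathcal P(\omega_1)/\mathcal J$ has the $\aleph_2$-c.c.

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) Let $A,B\sub\omega_1$ and $\zeta\in A\mathbin{\triangle}B$. Every $x\in X_\beta$ with $x^->\zeta$ lies in $W^A_{\beta,\zeta}\cup W^B_{\beta,\zeta}$. So $\{x\in Y_A\cap Y_B:x^->\zeta\}$ has finite intersection with every $X_\beta$, and is therefore finite. Only countably many $x\in Y_A$ have $x^-\leq\zeta$. Thus $Y_A\cap Y_B$ is countable. Since $|X|=\aleph_1$, this proves (1).

(2) From here the argument is that of Jech and Prikry \cite{JP}. Identify $X$ with $\omega_1$, and let $f_A(\xi)=\min(Y_A\setminus\xi)$. By (1), any two of these $2^{\aleph_1}$ functions agree only on a countable set.

Let $U$ be the ultrafilter added by forcing with $\mathcal P(\omega_1)/\mathcal J$, and let $L$ be the linear order of ground model functions from $\omega_1^V$ to $\omega_1^V$ modulo $U$. The $f_A$ represent distinct members of $L$. Given $f:\omega_1\to\omega_1$ in $V$, choose in $V$ functions $g_k$, for $k<\omega$, such that $\{g_k(\xi):k<\omega\}=f(\xi)+1$ for all $\xi$. By $\sigma$-completeness and genericity, every member of $L$ below $f$ is represented by some $g_k$. So in $V[U]$ every member of $L$ has countably many predecessors, and $|L|\leq\aleph_1^{V[U]}$.

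By the chain condition, $\aleph_2^V$ and $\aleph_3^V$ remain cardinals in $V[U]$. Hence $\aleph_3^V>\aleph_1^{V[U]}$, and $\aleph_3^V$ does not inject into $L$. It follows that $2^{\aleph_1}=\aleph_2$ in $V$.
\end{proof}

For the remaining results we use the fact that a seal stays a seal in outer models.

\begin{lemma}\label{outer}
Let $V\sub W$ be transitive models of $\ZFC$ with the same $\omega_1$. Suppose that $V\models\Seal$, that $W\models\Code$, and that $W$ has a real not in $V$. Then there is $z:\omega_1\to\omega_1$ in $W$ that exceeds each function from $\omega_1$ to $\omega_1$ in $V$ on a club.
\end{lemma}

\begin{proof}
By Remark \ref{absolute}, fix $c\in V$ that is rich in both models. Work in $W$. Let $a$ be a real not in $V$, and define $z_a$ from a code for $a$ as in the proof of Theorem \ref{bound}. Suppose that some $f\in V$ is at least $z_a$ on a stationary set. Then $f$ catches $a$. The sequences $e^j$ associated with $f$ in the proof of Lemma \ref{catch} can be constructed in $V$, where they have seals. These are still seals in $W$. That proof then puts $a$ in one of the sets $K^j(\xi)$, so $a\in V$, a contradiction. Hence $z=z_a$ is as required.
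\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Given a coherent sequence, force $\CH$ by a $\sigma$-closed poset and then apply Lemma \ref{addseal}. This is a proper forcing that adds a seal. By Bagaria's theorem \cite{Bag}, $\BPFA$ implies that every $\Sigma_1$ statement over $\cH(\aleph_2)$ which is forced by a proper poset is true. So $\BPFA$ implies $\Seal$.

Let $W$ be a c.c.c.\ extension with a new real. Every function from $\omega_1$ to $\omega_1$ in $W$ is bounded everywhere by one in the ground model. By Lemma \ref{outer}, $\Code$ fails in $W$. By Corollary \ref{pidcode}, so does $\PID(\omega_1)$.
\end{proof}

Caicedo and Veli\v{c}kovi\'c \cite{CV} showed that two models of $\BPFA$ with the same $\omega_2$, one inside the other, have the same reals. The same holds for our two principles.

\begin{corollary}\label{rigid}
Let $V\sub W$ be transitive models of $\ZFC+\Code+\Seal+\lnot\CH$ with the same $\omega_1$ and $\omega_2$. Then $V$ and $W$ have the same reals.
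\end{corollary}

\begin{proof}
Otherwise, take $c$ and $z$ as in the proof of Lemma \ref{outer}. Every real $b\in V$ has a code in $V$, and $z$ exceeds the corresponding function $z_b$ on a club. So $z$ catches every real of $V$. By Lemma \ref{catch} in $W$, the reals of $V$ have size at most $\aleph_1$ in $W$. This is impossible, since $\CH$ fails in $V$ and $\omega_2^V=\omega_2^W$.
\end{proof}

We close with a question. By Theorem \ref{bound}, a model of $2^{\aleph_0}>\aleph_2$ and of $\PFA$ for $\aleph_2$-c.c.\ posets would have to violate $\Code$ or $\Seal$.

\begin{question}
Does $\PFA$ restricted to posets with the $\aleph_2$-c.c.\ imply $\Seal$? Does it imply $\Code$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} U.~Abraham, M.~Rubin and S.~Shelah, \emph{On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types}, Ann. Pure Appl. Logic 29 (1985), 123--206.

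\bibitem{AT} U.~Abraham and S.~Todor\v{c}evi\'c, \emph{Partition properties of $\omega_1$ compatible with CH}, Fund. Math. 152 (1997), 165--181.

\bibitem{AG} D.~Asper\'o and M.~Golshani, \emph{The proper forcing axiom for $\aleph_1$-sized posets, $\omega_1$-linked symmetrically proper forcing, and the size of the continuum}, arXiv:2209.01395.

\bibitem{AM} D.~Asper\'o and M.~A.~Mota, \emph{Forcing consequences of PFA together with the continuum large}, Trans. Amer. Math. Soc. 367 (2015), 6103--6129.

\bibitem{AM2} D.~Asper\'o and M.~A.~Mota, \emph{A generalization of Martin's Axiom}, Israel J. Math. 210 (2015), 193--231.

\bibitem{Bag} J.~Bagaria, \emph{Bounded forcing axioms as principles of generic absoluteness}, Arch. Math. Logic 39 (2000), 393--401.

\bibitem{B76} J.~E.~Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the partition calculus}, Ann. Math. Logic 9 (1976), 401--439.

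\bibitem{B84} J.~E.~Baumgartner, \emph{Applications of the proper forcing axiom}, in: Handbook of set-theoretic topology, North-Holland, 1984, 913--959.

\bibitem{CV} A.~E.~Caicedo and B.~Veli\v{c}kovi\'c, \emph{The bounded proper forcing axiom and well orderings of the reals}, Math. Res. Lett. 13 (2006), 393--408.

\bibitem{DS} A.~Dow and S.~Shelah, \emph{S-spaces and large continuum}, arXiv:2206.11122.

\bibitem{GN} T.~Gilton and I.~Neeman, \emph{Abraham--Rubin--Shelah open colorings and a large continuum}, J. Math. Log. 22 (2022).

\bibitem{G} M.~Golshani, \emph{A generic absoluteness principle consistent with large continuum}, arXiv:2304.03953.

\bibitem{JP} T.~Jech and K.~Prikry, \emph{Ideals over uncountable sets: application of almost disjoint functions and generic ultrapowers}, Mem. Amer. Math. Soc. 18 (1979), no.~214.

\bibitem{M02} J.~T.~Moore, \emph{Open colorings, the continuum and the second uncountable cardinal}, Proc. Amer. Math. Soc. 130 (2002), 2753--2759.

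\bibitem{M05} J.~T.~Moore, \emph{Set mapping reflection}, J. Math. Log. 5 (2005), 87--97.

\bibitem{M06} J.~T.~Moore, \emph{A solution to the L space problem}, J. Amer. Math. Soc. 19 (2006), 717--736. For $\mathrm{osc}^*$ see Section 5 of arXiv:math/0501524.

\bibitem{T83} S.~Todor\v{c}evi\'c, \emph{Forcing positive partition relations}, Trans. Amer. Math. Soc. 280 (1983), 703--720.

\bibitem{T87} S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987), 261--294.

\bibitem{T00} S.~Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.

\bibitem{T11} S.~Todor\v{c}evi\'c, \emph{Combinatorial dichotomies in set theory}, Bull. Symbolic Logic 17 (2011), 1--72.

\bibitem{V} B.~Veli\v{c}kovi\'c, \emph{Forcing axioms and stationary sets}, Adv. Math. 94 (1992), 256--284.

\end{thebibliography}

\end{document}
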